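# A short proof of the existence of Willmore minimizers with prescribed total mean curvature, area and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharrer and West proved that, in every genus, the Willmore energy has a smooth embedded minimizer when the ratio $\int H/\sqrt{\text{area}}$ is prescribed in $(0,\sqrt{32\pi})\setminus\{4\sqrt\pi\}$. They also proved continuity and monotonicity properties of the minimal energy. We give a short proof of the full theorem. One blow-up lemma replaces the concentration analysis and the cut-and-fill construction. Two cutoff functions replace the Bauer–Kuwert gluing. Regularity is proved directly.

## 1. Introduction

Let $\Sigma$ be a closed connected orientable surface of genus $g$ with a smooth reference metric. Let $\mathcal E_g$ be the set of *weak immersions*: Lipschitz maps $f\in W^{2,2}(\Sigma,\mathbb R^3)$ such that, for some $\Lambda$,

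$$\Lambda^{-1}|X|\le |Df(X)|\le\Lambda|X|\quad\text{a.e., for all tangent vectors }X.\tag{1}$$

An orientation determines the normal $n$ and the mean curvature $H=\kappa_1+\kappa_2$. Put $\vec H=Hn$, $K=\kappa_1\kappa_2$ and

$$A=\int d\mu,\qquad M=\int H\,d\mu,\qquad W=\frac14\int H^2d\mu,\qquad T=\frac{M}{\sqrt A}.$$

A *competitor* is an injective $f\in\mathcal E_g$ oriented by its inner normal. Round spheres have $T=T_0:=4\sqrt\pi$. Set

$$\beta_g(R)=\inf\{W(f): f\in\mathcal E_g\text{ a competitor},\ T(f)=R\},\qquad \beta_g=\inf_{\mathcal E_g}W,$$

and $I=(0,\sqrt2\,T_0)\setminus\{T_0\}$.

**Theorem** (Scharrer–West [SW, Theorem 1.1]). *For every $g\ge0$:*

* **(a)** *If $R\in I$, then $\beta_g(R)<8\pi$, and $\beta_g(R)$ is attained by a smooth embedding.*
* **(b)** *The function $R\mapsto\beta_g(R)$ is continuous on $I\cup\{T_0\}$, and $\beta_g(T_0)=\beta_g$.*
* **(c)** *It is nonincreasing on $(-\infty,T_0]$ and nondecreasing on $[T_0,\infty)$.*

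*The same holds if the infima are taken over smooth maps only.*

### Previous work and what is new

The only proof I know is that of [SW], from which the recent paper [SSW] quotes the result. It follows the scheme developed for the isoperimetric constraint in [KMR, MS2]. The contribution here is a simpler proof, which uses no lemma of [SW].

| Step | In [SW] | Here |
|---|---|---|
| Compactness | Concentration analysis from [KMR], removal of branch points, and a cut-and-fill lemma using moving frames and biharmonic strips | One blow-up, with no surgery (§3) |
| Monotonicity | Two asymptotic computations of $H$ under inversion | The same blow-up (§3) |
| Smoothness | The regularity theory of [MS1], based on conservation laws | Direct proof by hole filling (§6) |
| Strict inequality | The biharmonic gluing and energy expansion of [BK], estimates from [MS2], and three cases | A sum of two cut-off graphs, one integral, and no cases (§7) |
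| Behaviour at $T_0$ | Minkowski's inequality, the examples of [CEK], and gluing | One radial bump (§8) |

The existence of unconstrained minimizers [Si, BK], which [SW] quotes, is obtained along the way.

Several ideas are borrowed.

* Varying $T$ by inversions and reflecting the glued piece both come from [SW].
* The surfaces in §4 are those of Ndiaye and Schätzle, also used in [SW, §6].
* Gluing an inverted surface at a nonumbilic point is due to Kusner [Ku] and Bauer–Kuwert [BK].
* Correcting a constraint by a variation supported elsewhere is used in [MS2, SW].
* Simon [Si] used hole filling for Willmore minimizers. The mollification argument is that of Schoen–Uhlenbeck [SU].

### The quoted input

Besides classical geometry and linear elliptic theory, we use the following known normalization.

**Theorem A.** *Given $g\ge0$ and $\delta>0$, there are a constant $C$ and a $C^\infty$-compact set $\mathcal K$ of metrics on $\Sigma$ with the following property. Every smooth embedding of $\Sigma$ with $W\le8\pi-\delta$ induces, after a Möbius transformation and a reparametrization, a metric $e^{2u}\gamma$ with $\gamma\in\mathcal K$ and $|u|\le C$.*

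For $g=0$ this is [LS, Proposition 3.1]. For $g\ge1$ it is [KS, Theorems 4.1 and 5.1]. The energy threshold in [KS] equals $8\pi$ provided $\beta_j\ge6\pi$ for $1\le j<g$, and $\beta_j\ge2\pi^2$ by [MN].

The proof in [SW] also rests on [MN] and on [KS, Theorem 5.1], which is deduced there from Theorem 4.1. In genus zero it quotes a compactness theorem of Mondino and Rivière instead of [LS]. Theorem A gives no control of the constraint, because Möbius transformations change $T$. The resulting loss of compactness is treated in §3 and §7.

## 2. Preliminaries

Write $\iota_a(x)=(x-a)/|x-a|^2$. For an oriented weak immersion, or a piece of one, put

$$V=-\frac13\int f\cdot n\,d\mu,\qquad E=\int\Big(\frac{H^2}4-K\Big)d\mu=\frac14\int(\kappa_1-\kappa_2)^2d\mu .$$

On every piece, the Cauchy–Schwarz inequality gives

$$|M|\le2\sqrt{AW}.\tag{2}$$

We use the following standard facts.

**Orientation.** If $f\in\mathcal E_g$ is injective, then $V(f)$ is plus or minus the enclosed volume, with the plus sign for the inner normal. So an injective $f$ with $V(f)\ge0$ is a competitor.

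**Weak convergence.** Write $f_k\rightharpoonup f$ if the $f_k$ satisfy (1) with a common $\Lambda$ and converge weakly in $W^{2,2}$. Then $f_k\to f$ uniformly and $Df_k\to Df$ in every $L^q$ with $q<\infty$, so $f$ satisfies (1). The second fundamental form is linear in $D^2f$, with coefficients smooth in $Df$. Hence, on compact domains, $A,M,V$ converge and $W,E$ are lower semicontinuous. If the convergence is strong in $W^{2,2}$, then $W$ and $E$ converge too.

**Approximation.** On every disc $B$, Poincaré's inequality gives

$$\frac1{|B|}\int_B|Df-(Df)_B|\le C\|D^2f\|_{L^2(B)},\tag{3}$$

where $(Df)_B$ is the mean. So averages of $Df$ over small discs are uniformly close to matrices satisfying (1). By mollification, every $f\in\mathcal E_g$ is therefore a strong $W^{2,2}$ limit of smooth immersions with a common $\Lambda$ (see [SU] and [KL, §2]). In particular the Gauss–Bonnet formula holds on $\mathcal E_g$:

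$$W=E+4\pi(1-g).\tag{4}$$

**Möbius invariance.** The measure $(\kappa_1-\kappa_2)^2d\mu$ is Möbius invariant. Hence so is $E$, and by (4) so is $W$ on closed surfaces.

**Blow-ups.** Let $h_k\rightharpoonup h$, $p_k\to p$ and $r_k\to0$. In a chart around $p$ consider

$$z\mapsto r_k^{-1}\big(h_k(p_k+r_kz)-h_k(p_k)\big).$$

This rescaling preserves (1) and the $L^2$ norm of the Hessian. So a subsequence converges, in the sense of $\rightharpoonup$ on every disc, to a map $P:\mathbb R^2\to\mathbb R^3$, called a *blow-up*. If $h_k=h$ for all $k$, the rescaled Hessians tend to zero in $L^2_{\rm loc}$. In that case $P$ is linear and injective.

## 3. Inversions, monotonicity and compactness

Part (i) of the first lemma is the Li–Yau inequality [LY]. We include its proof because it also gives (ii).

**Lemma 1.** (i) *Every $f\in\mathcal E_g$ has $W(f)\ge4\pi$, and $f$ is injective if $W(f)<8\pi$.*

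(ii) *Let $h_k\rightharpoonup h$ in $\mathcal E_g$. Suppose that $\sup W(h_k)<8\pi$, or that $h_k=h$ is injective. Then there is $c>0$ such that $|h_k(x)-h_k(y)|\ge c\,d(x,y)$ for all $x,y$ and all large $k$.*

*Proof.* Let $f$ be smooth, $a\in\mathbb R^3$, $t>0$ and $N=t^2+|f-a|^2$. In the induced metric $\Delta f=\vec H$, which gives

$$\Delta\log N=\frac{4t^2}{N^2}+\Big(\frac{2(f-a)\cdot n}{N}+\frac H2\Big)^2-\frac{H^2}4 .$$

Integrating, we obtain, with $w=W(f)$,

$$\int\frac{4t^2\,d\mu}{(t^2+|f-a|^2)^2}\le w\qquad\text{for all }a,t.\tag{5}$$

By approximation this holds for all $f\in\mathcal E_g$. By scaling and Fatou's lemma, it holds for every blow-up of $(h_k)$ with $w=\sup W(h_k)$.

For a plane through $a$, the integral in (5) equals $4\pi$. If $f(p)=a$, blowing up $f$ at $p$ at scale $t\to0$ shows that any neighbourhood of $p$ contributes at least $4\pi-o(1)$. So each of the maps above takes every value at most $w/4\pi$ times. This proves (i).

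Under either hypothesis of (ii), $h$ and all blow-ups of $(h_k)$ are therefore injective. Suppose that $|h_k(x_k)-h_k(y_k)|=o(d(x_k,y_k))$ along a subsequence, with $x_k\ne y_k$. Since $h$ is injective, $d(x_k,y_k)\to0$. A blow-up at $x_k$ at scale $d(x_k,y_k)$ is then not injective, a contradiction. ∎

The next lemma describes inversion about a point close to the surface.

**Lemma 2.** *Let $h_k$ be as in Lemma 1(ii). Suppose that*
$$0<r_k:=\operatorname{dist}(a_k,h_k(\Sigma))=|h_k(p_k)-a_k|\to0 .$$
*Then, along a subsequence, $p_k\to p$ and*
$$P_k(z):=r_k^{-1}\big(h_k(p_k+r_kz)-a_k\big)\rightharpoonup P(z)$$
*on every disc. The map $P$ is injective, and $|P(z)|$ is comparable to $1+|z|$. The maps $F_k=r_k\,\iota_{a_k}\circ h_k$ on $\Sigma$ and $F=\iota_0\circ P$ on $\mathbb R^2$ satisfy*
$$(A,M,V)(F_k)\to(A,M,V)(F),\qquad W(F)<\infty .$$

*Proof.* The limit $P$ is a translate of a blow-up. Since $h_k(p_k)$ is a nearest point to $a_k$, Lemma 1 gives

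$$|h_k(x)-a_k|\ge\max\{r_k,\tfrac12|h_k(x)-h_k(p_k)|\}\ge\max\{r_k,\tfrac c2\,d(x,p_k)\}.$$

This and Lemma 1 prove the claims on $P$. We also get $|F_k|\le1$.

On each disc $B_L$ we have $F_k(p_k+r_k\,\cdot)=\iota_0\circ P_k\rightharpoonup F$. As $W(F_k)=W(h_k)$ is bounded, $W(F)<\infty$. The rest of $F_k$ has area

$$\int_{\Sigma\setminus B_{Lr_k}(p_k)}\frac{r_k^2\,d\mu_{h_k}}{|h_k-a_k|^4}\le Cr_k^2\int_{Lr_k}^\infty\frac{ds}{s^3}\le\frac C{L^2}.$$

It therefore contributes $O(L^{-2})$ to $V$ and, by (2), $O(L^{-1})$ to $M$. Let $k\to\infty$ and then $L\to\infty$. ∎

**Corollary 3.** *If $f$ is a competitor, then every number strictly between $T(f)$ and $T_0$ is the value of $T$ on some Möbius image of $f$.*

*Proof.* Choose $b\notin f(\Sigma)$ and put $h=\iota_b\circ f$, so that $\iota_0\circ h=f-b$. Move $a$ along a segment from $0$ towards a nearest point of $h(\Sigma)$. Then $T(\iota_a\circ h)$ varies continuously, and $V(\iota_a\circ h)$ stays positive because it never vanishes.

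At the end of the segment apply Lemma 2 with $h_k=h$. The map $P$ is affine, so $F$ parametrizes a round sphere minus a point, with $V(F)\ge0$. Thus $T(\iota_{a_k}\circ h)\to T_0$, and the intermediate value theorem applies. ∎

Call $f\in\mathcal E_g$ *conformal* if its induced metric is conformal to a smooth metric. In a conformal chart we then have

$$\Delta f=\tfrac12|Df|^2\vec H.\tag{6}$$

Suppose $f_k$ are smooth immersions with $\sup W(f_k)<8\pi$. Let $h_k$ be their normalizations from Theorem A, with induced metrics $e^{2u_k}\gamma_k$. The $h_k$ satisfy (1) uniformly, and $\Delta_{\gamma_k}h_k=e^{2u_k}\vec H_{h_k}$ is bounded in $L^2$. After translating and passing to a subsequence,

$$\gamma_k\to\gamma\text{ smoothly},\qquad h_k\rightharpoonup h,\qquad h\in\mathcal E_g\text{ is conformal}.\tag{7}$$

**Proposition 4.** *Let $f_k\in\mathcal E_g$ be competitors with $T(f_k)\to R$ and $W(f_k)\to w<8\pi$. Then at least one of the following holds.*

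1. *There is a conformal competitor $f\in\mathcal E_g$ with $T(f)=R$ and $W(f)\le w$.*
2. *There is a conformal competitor $F\in\mathcal E_0$ with $T(F)=R$ and $W(F)+\beta_g-4\pi\le w$.*

*Proof.* By approximation and Lemma 1 we may assume that the $f_k$ are smooth. Take $h_k\rightharpoonup h$ as in (7). Up to reparametrization, $f_k$ is the image of $h_k$ under a Möbius transformation. Let $a_k\in\mathbb R^3\cup\{\infty\}$ be the point it sends to $\infty$.

We may assume $a_k\to a$. If $a=\infty$, replace $h_k$ by $\iota_b\circ h_k$ for a fixed $b\notin h(\Sigma)$. This preserves (7) and makes $a=0$. Since similarities preserve $T$ and $W$, we may now assume

$$f_k=\iota_{a_k}\circ h_k,\qquad a_k\to a\in\mathbb R^3.$$

We may also assume that the inner normals of all the $f_k$ correspond to the same orientation of $\Sigma$.

If $a\notin h(\Sigma)$, then $f_k\rightharpoonup f:=\iota_a\circ h$. This map is injective by Lemma 1 and has $V(f)\ge0$. So the first alternative holds.

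If $a\in h(\Sigma)$, apply Lemma 2 in a $\gamma$-conformal chart. Then $P$ and $F$ are conformal. Setting $F(\infty)=0$ gives a continuous injective map on $S^2=\mathbb C\cup\{\infty\}$.

In the coordinate $1/z$ near $\infty$, the size of $DF$ is comparable to $|z|^2/|P(z)|^2$, hence to $1$. So $F$ is Lipschitz and satisfies (1). In this coordinate, the right side of (6) is in $L^2$ because $W(F)<\infty$. Since $DF$ is bounded, (6) holds distributionally across the puncture. Hence $F\in W^{2,2}(S^2)$. By Lemma 2, $F$ is a competitor with $T(F)=R$.

Finally, for fixed $\delta,L>0$ and large $k$,

$$E(h_k)\ge E(h_k|_{\Sigma\setminus B_\delta(p)})+E(P_k|_{B_L}).$$

Therefore $\lim E(h_k)\ge E(h)+E(P)=E(h)+E(F)$. By (4), $w\ge W(h)+W(F)-4\pi$. Since $W(h)\ge\beta_g$, the second alternative holds. ∎

## 4. The $8\pi$ bound

Let $J(x)=e_3+2\iota_{e_3}(x)$. This is a Möbius involution with $J(0)=-e_3$ and $|J(x)|=|x+e_3|/|x-e_3|$.

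**Proposition 5.** *For all $g\ge0$ and $R\in I$ we have $\beta_g(R)<8\pi$.*

*Proof.* Consider the catenoidal neck $\{(z,x_3):|z|=\cosh x_3,\ |x_3|\le t\}$ for large $t$. Along its boundary it is tangent to the two spheres of radius $\cosh^2t$ centred at $\pm(t+\sinh t\cosh t)e_3$. Replace the two small caps by the neck. The result is a $C^{1,1}$ sphere $\Gamma$. As the neck is minimal, $W(\Gamma)=8\pi-e_t$ with $e_t>0$.

Dilate by $1/\ell$, where

$$\ell^2=(t+\sinh t\cosh t)^2-\cosh^4t\sim2t\cosh^2t\qquad(t\to\infty).$$

The neck and the removed caps now shrink to the origin, and their areas tend to zero. The two spheres have radius $\varrho\to\infty$ and centres $\pm\sqrt{1+\varrho^2}\,e_3$, so they bound disjoint balls. Their equations are $|x|^2+1=\pm2\sqrt{1+\varrho^2}\,x_3$. Hence $|J|$ is constant on each of them, and both constants tend to $1$.

Thus $J(\Gamma)$ is obtained from two spheres centred at $0$, with radii tending to $1$, by inserting a neck in a shrinking neighbourhood of $-e_3$. By Möbius invariance, this insertion lowers $W$ by $e_t$. Perform rotated copies of it at $g+1$ fixed distinct points of $S^2\setminus\{e_3\}$. This gives a $C^{1,1}$ surface $X_t$ of genus $g$ with

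$$W(X_t)=W(J(X_t))=8\pi-(g+1)e_t<8\pi .$$

Both $X_t$ and $J(X_t)$ are embedded by Lemma 1. In both, the necks and removed caps have area $o(1)$, so by (2) they contribute $o(1)$ to $M$.

Away from the necks, $X_t$ encloses the shell between the concentric spheres. So $M(X_t)\to8\pi-8\pi=0$ and $A(X_t)\to8\pi$. The surface $J(X_t)$ encloses the two balls of radius $\varrho$. Hence

$$T(X_t)\to0,\qquad T(J(X_t))=\frac{16\pi\varrho+o(1)}{\sqrt{8\pi\varrho^2+o(1)}}\to\sqrt2\,T_0 .$$

Now apply Corollary 3. ∎

## 5. Restoring the constraint

**Lemma 6.** *Let $f\in\mathcal E_g$ be a competitor with $T(f)=R\in I$, and let $p\in\Sigma$. There is a smooth $\xi:\Sigma\to\mathbb R^3$, vanishing on a disc $\Omega$ around $p$, with $\frac d{ds}\big|_{0}T(f+s\xi)=1$.*

*Put $\lambda=\frac d{ds}\big|_0W(f+s\xi)$. Let $\tilde f\in\mathcal E_{g'}$ be obtained from $f$ by replacing a piece inside $\Omega$, possibly changing the genus. Then, as $(A,M,V)(\tilde f)\to(A,M,V)(f)$,*

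$$\beta_{g'}(R)\le W(\tilde f)-(\lambda+o(1))\big(T(\tilde f)-R\big).\tag{8}$$

*Proof.* The first variations of $A$ and $M$ in a smooth direction $\xi$ are $-\int H\,\xi\cdot n\,d\mu$ and $-2\int K\,\xi\cdot n\,d\mu$. These classical formulas extend to $\mathcal E_g$ by approximation. So the first variation of $T$ is

$$A^{-1/2}\int\Big(\frac M{2A}H-2K\Big)\,\xi\cdot n\,d\mu .$$

By Gauss–Bonnet, the function in parentheses has integral $R^2/2-8\pi(1-g)$. This is nonzero for $R\in I$. So the function is nonzero on a set of positive measure away from $p$, and $\xi$ exists.

Extend $\xi$ by zero over the new piece. For $Z=A,M,V,W$ we have

$$Z(\tilde f+s\xi)=Z(f+s\xi)+Z(\tilde f)-Z(f).$$

Thus $T(\tilde f+s\xi)$ is a fixed smooth function of $s$, $A(\tilde f)$ and $M(\tilde f)$. The implicit function theorem gives $s=-(1+o(1))(T(\tilde f)-R)$ with $T(\tilde f+s\xi)=R$.

For this $s$ we have $V(\tilde f+s\xi)>0$, and $W(\tilde f+s\xi)$ is the right side of (8). If this energy is below $8\pi$, then $\tilde f+s\xi$ is a competitor by Lemma 1. Otherwise (8) follows from Proposition 5. ∎

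## 6. Regularity

**Lemma 7.** *Let $f\in W^{2,2}(B_5,\mathbb R^3)$ satisfy (1). Put $U=B_4\setminus\overline{B_1}$, and suppose that $e=\|D^2f\|_{L^2(U)}$ is small in terms of $\Lambda$. Then there is $\tilde f\in W^{2,2}(B_5,\mathbb R^3)$ which equals $f$ outside $B_4$, satisfies (1) with $2\Lambda$, and has $\|D^2\tilde f\|_{L^2(B_4)}\le Ce$.*

*Proof.* By Poincaré's inequality there is an affine map $l$ with $\|f-l\|_{W^{2,2}(U)}\le Ce$. Fix $\sigma\in C_c^\infty(U)$ with $\sigma\ge0$ and $|D\sigma|\le\frac12$, equal to a positive constant on $U'=\{2\le|z|\le3\}$. Put

$$G(z)=\frac1\pi\int_{B_1}f(z+\sigma(z)y)\,dy .$$

This averaging fixes affine maps. The maps $z\mapsto z+\sigma(z)y$ are diffeomorphisms of $U$, with bounds uniform in $y$. Hence $\|G-l\|_{W^{2,2}(U)}\le Ce$. On $U'$ the radius is constant, so also $\|G-l\|_{C^1(U')}\le Ce$.

Where $\sigma=0$ we have $DG=Df$ a.e. Where $\sigma(z)>0$, put $B=B_{\sigma(z)}(z)\subset U$. Since $y$ has mean zero,

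$$DG(z)-(Df)_B=\frac1\pi\int_{B_1}\big(Df(z+\sigma y)-(Df)_B\big)y\otimes D\sigma\,dy .$$

By (3), this is $O(e)$, and $(Df)_B$ is within $Ce$ of a matrix satisfying (1). So $DG$ is a.e. within $Ce$ of such a matrix. By the estimate on $U'$, so is $Dl$.

Take $\tilde f=l+\eta\,(G-l)$, where $\eta$ is smooth, $\eta=0$ on $B_2$, and $\eta=1$ outside $B_3$. ∎

**Proposition 8.** *A conformal minimizer $f$ for $\beta_g$, or for $\beta_g(R)$ with $R\in I$, is a smooth embedding.*

*Proof.* The map $f$ is injective by Proposition 5 and Lemma 1. Work in a conformal chart near a point $p$. All constants below are uniform for $z$ near $p$ and small $r$.

*Step 1: decay.* Put $\Phi(r)=\int_{B_r(z)}|D^2f|^2$ and $e^2=\Phi(4r)-\Phi(r)$. Modify $f$ in $B_{4r}(z)$ by the rescaled Lemma 7. This changes $A$ and $V$ by $O(r^2)$, and by (2) it changes $M$ by $O(r)$. Minimality, together with (8) in the constrained case, gives $W(f)\le W(\tilde f)+Cr$. By (6),

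$$\int_{B_r(z)}|\Delta f|^2\le Ce^2+Cr .$$

Let $\eta$ be a standard cutoff, equal to $1$ on $B_r(z)$ and supported in $B_{4r}(z)$. Let $l$ be the affine map from the proof of Lemma 7. Then

$$\Phi(r)\le\int|D^2(\eta(f-l))|^2=\int|\Delta(\eta(f-l))|^2\le C\big(\Phi(4r)-\Phi(r)\big)+Cr .$$

So $\Phi(r)\le\frac C{C+1}\Phi(4r)+r$. Iteration gives $\Phi(r)\le Cr^{2\alpha}$ for some $\alpha\in(0,\frac12)$.

*Step 2: the equation.* Small smooth perturbations of $f$ have $W<8\pi$ and $V>0$, so they are competitors. By Lemma 6 and the Lagrange multiplier rule, $f$ is stationary for $W-\lambda T$. In the unconstrained case take $\lambda=0$.

The integrands of $W$, $M$ and $A$ are polynomials in $D^2f$ of degrees $2$, $1$ and $0$, with coefficients smooth in $Df$. In their variations in a direction $\phi$, the only terms containing $D^2\phi$ are $\frac12\vec H\cdot\Delta\phi$ and $n\cdot\Delta\phi$. Integrating the latter by parts, we obtain, in distributions,

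$$\Delta\vec H=\operatorname{div}Q.\tag{9}$$

Here $Q$ is a polynomial of degree at most two in $D^2f$, with coefficients smooth in $Df$.

*Step 3: bootstrap.* On a small disc $B$ around $p$, equation (9) shows that $\vec H$ is a harmonic function plus a term bounded by a multiple of

$$\Psi(z)=\int_B\frac{|Q(y)|}{|z-y|}\,dy .$$

Step 1, summed over dyadic annuli, gives $\int_B|Q(y)||z-y|^{-\alpha}dy\le C$. Hölder's inequality then gives

$$\Psi(z)^{2+\alpha}\le\Big(\int_B\frac{|Q(y)|\,dy}{|z-y|^{\alpha}}\Big)^{1+\alpha}\int_B\frac{|Q(y)|\,dy}{|z-y|^{2-\alpha^2}} .$$

The right side is integrable over $B$. So $\vec H\in L^q_{\rm loc}$ with $q=2+\alpha$.

Whenever $\vec H\in L^q_{\rm loc}$ with $q>2$, equation (6) gives $f\in W^{2,q}_{\rm loc}$, and then (9) gives $\vec H\in W^{1,q/2}_{\rm loc}$. For $q<4$, Sobolev embedding improves $q$ to $2q/(4-q)$, which doubles $\frac12-\frac1q$. After finitely many steps, $f\in W^{2,q}_{\rm loc}$ for all $q<\infty$.

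Finally, suppose $f\in W^{k,q}_{\rm loc}$ for all $q<\infty$, where $k\ge2$. Then (9) gives $\vec H\in W^{k-1,q}_{\rm loc}$, and (6) gives $f\in W^{k+1,q}_{\rm loc}$. Hence $f$ is smooth. ∎

**Corollary 9.** *The infima $\beta_g$ for $g\ge0$, and $\beta_0(R)$ for $R\in I$, are attained by smooth embeddings.*

*Proof.* Both are below $8\pi$ by Proposition 5. For $\beta_g$, apply (7) to a smooth minimizing sequence. For $\beta_0(R)$, apply Proposition 4, whose two alternatives coincide because $\beta_0=4\pi$. Then use Proposition 8. ∎

## 7. The strict inequality

**Proposition 10.** *For $g\ge1$ and $R\in I$,*
$$\beta_g(R)<\beta_g+\beta_0(R)-4\pi .$$

*Proof.* We write $z=re^{i\theta}$ and orient graphs by the upward normal. The graph of a function $w$ with $|Dw|\le1$ has

$$d\mu=(1+O(|Dw|^2))\,dz,\qquad H=\Delta w+O(|Dw|^2|D^2w|).$$

So if $w=\rho\phi+O(\rho^2)$ in $C^2$ on a fixed bounded domain $U$, its graph satisfies

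$$A=|U|+O(\rho^2),\qquad M=\rho\int_U\Delta\phi+O(\rho^2),\qquad W=\frac{\rho^2}4\int_U(\Delta\phi)^2+O(\rho^3).\tag{10}$$

*Step 1: the two pieces.* Let $F$ and $h$ be smooth embedded minimizers for $\beta_0(R)$ and $\beta_g$. Neither is a round sphere, so each has a nonumbilic point. Move these points to the origin, with horizontal tangent planes and with the inner normal of $F$ pointing up.

After a rotation, $F$ is near $0$ the graph of a smooth function

$$v=v_0+O(r^3),\qquad v_0=b_0r^2+br^2\cos2\theta,\qquad b>0 .$$

Let $\lambda$ be given by Lemma 6 for $F$ at this point.

Likewise, in polar coordinates $(s,\theta)$, the surface $h$ is near $0$ the graph of $s^2\psi(s,\theta)$. Here $\psi$ is smooth up to $s=0$, and $\psi(0,\theta)=a_0+a\cos2\theta$ with $a>0$. The inversion $\iota_0$ preserves $\theta$. It sends a point of this graph to the point with $1/r=s(1+s^2\psi^2)$ and height $\psi/(1+s^2\psi^2)$. This height is thus a smooth function of $(1/r,\theta)$ up to $1/r=0$.

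So, after a vertical translation, the inverted surface $S$ is, outside a compact set, the graph of a function $u$ with

$$|D^j(u-u_0)|\le Cr^{-1-j}\quad(j=0,1,2),\qquad u_0=a\cos2\theta .$$

Gauss–Bonnet gives $\int_SK\,d\mu=-4\pi g$. Since $E(S)=E(h)$, (4) yields

$$W(S)=\beta_g-4\pi.\tag{11}$$

Let $S_\tau$ be $S$ without the graph over $\{r>\tau\}$. On the end, $H\,d\mu=(\Delta u_0+O(r^{-3}))\,dz$, and $\Delta u_0$ has mean zero on circles. Hence, for some $m\in\mathbb R$,

$$M(S_\tau)\to m,\qquad A(S_\tau)=\pi\tau^2+o(\tau^2)\qquad(\tau\to\infty).\tag{12}$$

The isometry $(z,x_3)\mapsto(iz,-x_3)$ preserves the graph of $u_0$. It exchanges up and down, so it changes the sign of $m$. We may therefore assume

$$\lambda m\ge0.\tag{13}$$

*Step 2: gluing.* Fix a smooth function $\chi$ with $\chi=0$ near $(-\infty,1]$ and $\chi=1$ near $[2,\infty)$. For a large $L$, to be fixed below, put

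$$U=\{1/L<r<L\},\qquad\eta=\chi(L/r),\qquad\zeta=\chi(Lr).$$

For small $\rho>0$, let $G$ be the smooth closed immersed surface of genus $g$ formed by these three pieces:

* the surface $\rho S_{1/(L\rho)}$;
* the graph of $\eta\,\rho u(z/\rho)+\zeta\,\rho^{-1}v(\rho z)$ over $U$;
* the surface $\rho^{-1}F$ without the graph of $\rho^{-1}v(\rho z)$ over $B_L$.

As $\rho\to0$ with $L$ fixed,

$$\rho u(z/\rho)=\rho u_0+O(\rho^2)\ \text{ in }C^2(U),\qquad\rho^{-1}v(\rho z)=\rho v_0+O(\rho^2)\ \text{ in }C^2(B_L).$$

*Step 3: the energy.* The discarded parts of $\rho S$ and $\rho^{-1}F$ contain their graphs over $U$. So (10) gives

$$W(G)-W(S)-W(F)\le\frac{\rho^2}4\int_U\Big[\big(\Delta(\eta u_0+\zeta v_0)\big)^2-(\Delta u_0)^2-(\Delta v_0)^2\Big]+O(\rho^3).$$

Expand the square. The function $(\Delta(\eta u_0))^2-(\Delta u_0)^2$ is $O(L^{-4})$ and vanishes for $r<L/2$. The function $(\Delta(\zeta v_0))^2-(\Delta v_0)^2$ is $O(1)$ and vanishes for $r>2/L$. Each therefore has integral $O(L^{-2})$.

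In the cross term, the radial part $b_0r^2$ drops out on integrating in $\theta$. Moreover

$$\Delta u_0=-4ar^{-2}\cos2\theta,\qquad\Delta(\zeta r^2\cos2\theta)=(r^2\zeta''+5r\zeta')\cos2\theta,$$

and $\eta=1$ on the support of $\zeta'$. Since $\int\zeta'\,dr=1$ and $\int r\zeta''\,dr=-1$,

$$\int_U\Delta(\eta u_0)\,\Delta(\zeta v_0)=-4\pi ab\int(r\zeta''+5\zeta')\,dr=-16\pi ab .$$

The whole integral is thus $-32\pi ab+O(L^{-2})$. Fix $L$ large. Then, for small $\rho$,

$$W(G)\le W(S)+W(F)-4\pi ab\,\rho^2.\tag{14}$$

*Step 4: the constraint.* We have $\int_U\Delta(\eta u_0)=0$, by integration in $\theta$. We have $\int_U\Delta(\zeta v_0)=\int_{B_L}\Delta v_0$, by the divergence theorem. So (10) and (12) give

$$M(G)=M(\rho^{-1}F)+\rho m+o(\rho),$$
$$A(G)=A(\rho^{-1}F)+\pi L^{-2}+|U|-\pi L^2+o(1)=A(\rho^{-1}F)+o(1).$$

Hence $T(G)=R+m\rho^2A(F)^{-1/2}+o(\rho^2)$.

The surface $\rho G$ is obtained from $F$ by replacing a shrinking disc, and $(A,M,V)(\rho G)\to(A,M,V)(F)$. By (8), (11) and (14),

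$$\beta_g(R)\le\beta_g-4\pi+\beta_0(R)-\Big(4\pi ab+\frac{\lambda m}{\sqrt{A(F)}}\Big)\rho^2+o(\rho^2).$$

The coefficient in parentheses is positive by (13). Taking $\rho$ small finishes the proof. ∎

## 8. Proof of the theorem

**Part (a).** The bound is Proposition 5, and genus zero is Corollary 9. For $g\ge1$, apply Proposition 4 to a minimizing sequence. Proposition 10 excludes the second alternative. So there is a conformal minimizer, and it is a smooth embedding by Proposition 8.

**Part (b) on $I$.** Let $f$ be a minimizer for $\beta_g(R)$. For small $s$, the competitors $f+s\xi$ of Lemma 6 realize all values of $T$ near $R$. This gives upper semicontinuity.

Suppose that $R_k\to R$ and $\beta_g(R_k)\to w<\beta_g(R)$. Apply Proposition 4 to minimizers for $\beta_g(R_k)$. Both alternatives imply $\beta_g(R)\le w$; for the second we use Proposition 10 if $g\ge1$, and $\beta_0=4\pi$ if $g=0$. This contradiction gives lower semicontinuity.

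**Part (b) at $T_0$.** We always have $\beta_g(R)\ge\beta_g$. Fix $\delta>0$ with $\beta_g+2\delta<8\pi$. It suffices to find smooth competitors with $W<\beta_g+2\delta$ whose values of $T$ fill a neighbourhood of $T_0$.

There is a smooth immersed surface $S'$ of genus $g$ which agrees with the plane $\{x_3=0\}$ outside a compact set and has $W(S')<\beta_g-4\pi+\delta$. For $g=0$ take the plane. For $g\ge1$ take $S$ from §7 and replace $u$ by $\chi(L/r)u$, which costs $O(L^{-2})$.

Let $\phi(r)\not\equiv0$ be smooth, nonincreasing, constant near $0$, and zero for large $r$. Choose it so small that the graphs of $s\phi$, $|s|\le1$, have $W<\delta$. Their total mean curvature is

$$2\pi\int_0^\infty\big(r(\arctan s\phi')'+s\phi'\big)\,dr=2\pi\int_0^\infty\big(s\phi'-\arctan s\phi'\big)\,dr .$$

This is negative for $s=1$ and positive for $s=-1$. Dilating the bumps by a large fixed factor multiplies $M$ by that factor and leaves $W$ unchanged. Inserting them in the flat part of $S'$ therefore gives a smooth family $S^s$, $|s|\le1$, with

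$$W(S^s)<\beta_g-4\pi+2\delta,\qquad M(S^1)<0<M(S^{-1}).$$

The map $J$ of §4 sends the plane $\{x_3=0\}$ to the unit sphere minus $e_3$, and the upward normal to the outward one. For small $\varepsilon>0$, put $Y_s=J(\varepsilon S^s)\cup\{e_3\}$. This is a smooth closed surface of genus $g$. As in (11), $W(Y_s)=W(S^s)+4\pi<\beta_g+2\delta$, so $Y_s$ is embedded.

Outside a ball of radius $O(\varepsilon)$, the surface $Y_s$ is the unit sphere. The maps $x\mapsto(J(\varepsilon x)-J(0))/2\varepsilon$ converge smoothly on compact sets to an isometry. So, with the inner normal on $Y_s$,

$$A(Y_s)=4\pi+O(\varepsilon^2),\qquad M(Y_s)=8\pi-2\varepsilon M(S^s)+o(\varepsilon).$$

For small $\varepsilon$ we get $T(Y_{-1})<T_0<T(Y_1)$. The intermediate value theorem completes (b).

**Part (c).** Corollary 3 and the Möbius invariance of $W$ give monotonicity on the two open half-lines. The endpoint is included because $\beta_g(T_0)=\beta_g\le\beta_g(R)$ for all $R$.

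**Smooth infima.** By approximation, $\beta_g$ is unchanged if only smooth maps are admitted. The same holds for $\beta_g(R)$ on $I\cup\{T_0\}$, since the minimizers and the surfaces $Y_s$ are smooth. The proof of (c) applies unchanged, because Möbius transformations preserve smoothness. ∎
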